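# A one-point proof of the Douglas–Misra theorem on quotient Hilbert modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douglas and Misra classified the quotients of Hilbert modules by the functions vanishing to order two on a hypersurface. Their invariants are the tangential curvature, the transverse curvature and an "angle". We prove their theorem by comparing Taylor coefficients at a single point. The proof uses no jet model, bundle map, orthonormal frame or rigidity theorem. It needs weaker hypotheses, and a few more lines give their later theorem for every order of vanishing.

## 1. The theorem

Let $\Omega\subset\mathbb C^m$ be a bounded domain, and let $\mathcal A$ be the uniform closure of the functions holomorphic near $\overline\Omega$. Let $\mathcal M$ be a Hilbert space of holomorphic functions on $\Omega$, with reproducing kernel $K$, on which each $f\in\mathcal A$ acts as a bounded multiplication operator $M_f$.

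Let $Z\subset\Omega$ be a connected complex submanifold of codimension one. It need not be closed, so the regular part of an irreducible hypersurface is allowed. Let $\mathcal M_0$ be the submodule of functions vanishing to order $k\ge1$ on $Z$. The quotient module is
$$\mathcal Q=\mathcal M\ominus\mathcal M_0,\qquad f\cdot h=P_{\mathcal Q}(fh).$$
Tildes denote the same objects for a second module $\tilde{\mathcal M}$. Two modules are *isomorphic* if there is a unitary module map between them.

**Normalisation.** As in [7], the kernels are normalised at a common point $p\in Z$ where $K(p,p)$ and $\tilde K(p,p)$ are nonzero. Explicitly, restrict to $\Omega_0=\{z:K(z,p)\tilde K(z,p)\ne0\}$ and replace each $h\in\mathcal M$ by $K(p,p)^{1/2}h/K(\cdot,p)$, keeping its norm. Do the same for $\tilde{\mathcal M}$. This preserves the module action and orders of vanishing, and gives
$$K(\cdot,p)=\tilde K(\cdot,p)=1.\tag{1}$$
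The set $Z_0=Z\cap\Omega_0$ is the complement of a proper analytic subset of $Z$, so it is connected and dense in $Z$.

**The invariants.** Put $\rho(w)=K(w,w)$, which is positive on $\Omega_0$. Up to a sign convention, the curvature of $\mathcal M$ is the Hermitian form
$$\mathcal K_w(\xi,\eta)=\sum_{i,j}\partial_i\bar\partial_j\log\rho(w)\,\xi_i\bar\eta_j .$$
It is unaffected by normalisation and by holomorphic changes of coordinates. At each $w\in Z$ choose any vector $\nu=\nu(w)$ not tangent to $Z$, for example a unit normal, and write $\bar\partial_\nu=\sum_j\bar\nu_j\bar\partial_j$. The three conditions of [7] are:

- **(tan)** $\mathcal K_w(\xi,\eta)=\tilde{\mathcal K}_w(\xi,\eta)$ for all $\xi,\eta$ tangent to $Z$;
- **(trans)** $\mathcal K_w(\nu,\nu)=\tilde{\mathcal K}_w(\nu,\nu)$;
- **(angle)** $\bar\partial_\nu\rho(w)=\bar\partial_\nu\tilde\rho(w)$.

In [7] the angle is written $\langle\bar\partial e(w),e(w)\rangle$, where $e(w)$ is the image of $K(\cdot,w)$ under a fixed unitary. By the reproducing property this equals $\bar\partial_\nu\rho(w)$.

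Our only further hypothesis concerns one of the two modules at one point.

> **(E)** If $x\in\mathcal M$ and $M_f^*x=\overline{f(p)}\,x$ for all $f\in\mathcal A$, then $x$ is a multiple of $K(\cdot,p)$.

This property is unaffected by normalisation.

**Theorem.** *Let $k=2$ and assume (E). Then $\mathcal Q$ and $\tilde{\mathcal Q}$ are isomorphic if and only if (tan), (trans) and (angle) hold on $Z_0$. It suffices that they hold on $Z$ near $p$.*

This contains the main theorem of [7], which concerns quotients in a class $B_2(\Omega,Z)$. Membership in that class requires $\mathcal M$ to lie in the Cowen–Douglas class $B_1(\Omega^*)$. The joint eigenspaces of the adjoint coordinate multipliers are then one-dimensional, so (E) holds.

A remark in [7] allows instead that the polynomials be dense in $\mathcal M$, and [8] assumes that $\mathcal A$ is dense. In both cases (E) follows, as that remark observes, from $\langle f,x\rangle=\langle 1,M_f^*x\rangle=f(p)\langle1,x\rangle$.

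Connectedness of $Z$ is implicit in [7], which describes $\mathcal M_0$ by conditions on a single open piece of $Z$. Section 5 shows that it is necessary.

## 2. Earlier proofs and what is new

The original proof [7] starts from the jet model of Douglas, Misra and Varughese [9]. It assumes that the quotient lies in the Cowen–Douglas class $B_2(Z^*)$, computes in the resulting rank-two bundle, and ends by applying the Cowen–Douglas rigidity theorem [4].

Douglas and Misra [8] later treated every $k$, again through jet bundles and under a freeness hypothesis on the quotient. They also replaced the angle by a second fundamental form. Chen and Douglas [3] treated vector-valued modules by localising Cowen–Douglas tuples along $Z$ (I follow the account of their work in [6]). Deb [6] treated arbitrary codimension using jet bundles and normalised frames.

The present proof works entirely at $p$. Although $\mathcal Q$ is usually infinite-dimensional, it is spanned by the vectors representing Taylor coefficients at that point. This makes each stage of the original argument elementary.

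| Task | In [7] | Here |
|---|---|---|
| Describe $\mathcal Q$ | Jet module restricted to $Z$, imported from [9] | Span of Taylor coefficient vectors |
| Determine an intertwiner | Triangular bundle map and a lemma on frames | Inspect one lowest coefficient |
| Find the invariants | Gram–Schmidt and the matrix of a nilpotent bundle map | Read off three coefficients of $\log(\rho/\tilde\rho)$ |
| Construct the unitary | Bundle isometry, then the rigidity theorem | Match two Gram matrices |

The new contributions are this proof and the reduction of the hypotheses to (E). There is no closed-range assumption, no condition on eigenspaces away from $p$, and no Cowen–Douglas or freeness assumption on the quotient. The vector-valued results of [3, 6] are not considered here.

The ingredients have precedents. Normalised kernels are due to Cowen–Douglas [4] and Curto–Salinas [5], and the normalised $\log\rho$ is Calabi's diastasis [1]. Constructing a unitary from inner products of Taylor coefficients goes back to [1, 4]. The lowest-coefficient step is the dual form of an induction that Chen [2, Theorem 3.3], following [4, §2], uses for finite-dimensional localisations at a point. No result from these papers is assumed below.

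## 3. Proof

Choose holomorphic coordinates $z=(z_1,z')$ centred at $p$ in which $Z=\{z_1=0\}$. Write $h=\sum h_\alpha z^\alpha$ for Taylor series at $p$, and put
$$S=\{\alpha\in\mathbb Z_{\ge0}^m:\alpha_1<k\}.$$
Write $g\equiv h$ if $z_1^k$ divides $g-h$ near $p$, that is, if $g_\alpha=h_\alpha$ for all $\alpha\in S$. Since $Z$ is connected, the identity theorem gives $\mathcal M_0=\{h\in\mathcal M:h\equiv0\}$. Hence $f\cdot h\equiv fh$, and congruent elements of $\mathcal Q$ are equal.

The map $w\mapsto K(\cdot,w)$ is weakly, hence strongly, antiholomorphic. Expand it as $K(\cdot,w)=\sum e_\alpha\bar w^\alpha$ with $e_\alpha\in\mathcal M$. The reproducing property gives $h_\alpha=\langle h,e_\alpha\rangle$. Therefore
$$\mathcal Q=\overline{\operatorname{span}}\{e_\alpha:\alpha\in S\},\qquad \rho(z)=\sum_{\alpha,\beta}\langle e_\beta,e_\alpha\rangle z^\alpha\bar z^\beta.\tag{2}$$
By (1), $e_0$ is the constant function $1$, and it is a unit vector in $\mathcal Q$. All of this also holds with tildes.

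Let $\mathcal I$ be the ideal generated by $z_1^k$ and $\bar z_1^k$ in the ring of convergent power series in $z,\bar z$. A series lies in $\mathcal I$ exactly when its coefficients of $z^\alpha\bar z^\beta$ vanish for all $\alpha,\beta\in S$.

### Step 1. Isomorphism is a congruence of kernels

**Proposition.** *Assume (E). For every $k\ge1$ the following are equivalent:*

1. *$\mathcal Q$ and $\tilde{\mathcal Q}$ are isomorphic.*
2. *There is a unitary $U:\mathcal Q\to\tilde{\mathcal Q}$ with $Uh\equiv h$ for all $h\in\mathcal Q$.*
3. *$\rho-\tilde\rho\in\mathcal I$.*

*Proof.* **1 ⇒ 2.** Call a bounded linear functional $\lambda$ on $\mathcal Q$ an *eigenfunctional* if $\lambda(f\cdot h)=f(p)\lambda(h)$ for all $f$ and $h$. Since $\mathcal Q$ is invariant under each $M_f^*$, the vector representing $\lambda$ satisfies the equation in (E). It is therefore a multiple of $1$, and
$$\lambda(h)=\lambda(1)\,h(p).\tag{3}$$

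Let $U:\mathcal Q\to\tilde{\mathcal Q}$ be a unitary module map. Then $h\mapsto(Uh)(p)=\langle h,U^*1\rangle$ is an eigenfunctional, so $U^*1$ is a multiple of $1$. After multiplying $U$ by a unimodular constant, we have $U1=1$.

For $\alpha\in S$ define the bounded functional $\lambda_\alpha(h)=(Uh-h)_\alpha$. Suppose some $\lambda_\alpha$ is nonzero, and choose one with $|\alpha|$ least. We have $U(f\cdot h)-f\cdot h\equiv f\,(Uh-h)$, and every $\beta\le\alpha$ (componentwise) lies in $S$. Hence
$$\lambda_\alpha(f\cdot h)=\sum_{\beta\le\alpha}f_{\alpha-\beta}\,\lambda_\beta(h)=f(p)\lambda_\alpha(h).$$
Thus $\lambda_\alpha$ is an eigenfunctional with $\lambda_\alpha(1)=0$. By (3) it is zero, a contradiction.

**2 ⇒ 1.** We have $U(f\cdot h)\equiv fh\equiv f\cdot Uh$, and congruent elements of $\tilde{\mathcal Q}$ are equal.

**2 ⇔ 3.** For a unitary $U$, the congruence in 2 says that $\langle Uh,\tilde e_\alpha\rangle=\langle h,e_\alpha\rangle$ for all $h\in\mathcal Q$ and $\alpha\in S$. Equivalently, $Ue_\alpha=\tilde e_\alpha$ for all $\alpha\in S$. These two families span dense subspaces, so such a unitary exists exactly when they have the same Gram matrix. By (2), this is statement 3. ∎

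### Step 2. The three conditions are three coefficients

Put $u=\log(\rho/\tilde\rho)$. Since $\rho-\tilde\rho=\tilde\rho\,(e^u-1)$ is $u$ times an invertible series, the Proposition gives
$$\mathcal Q\cong\tilde{\mathcal Q}\iff u\in\mathcal I.\tag{4}$$
By (1), the series $\rho$ and $\tilde\rho$ reduce to $1$ when either group of variables, $z$ or $\bar z$, is set to zero. So $u$ has no *pure* terms, meaning terms $z^\alpha$ or $\bar z^\beta$, constants included.

Now let $k=2$. Since $u$ is real, we can write
$$u=a+\bar b\,z_1+b\,\bar z_1+c\,z_1\bar z_1+r,\qquad r\in\mathcal I,$$
where $a,b,c$ are series in $z',\bar z'$. Thus $u\in\mathcal I$ if and only if $a=b=c=0$. Every element of $\mathcal I$ vanishes on $Z$, as do its first derivatives and its mixed derivatives $\partial_i\bar\partial_j$. Also $\nu_1\neq0$. Therefore, on $Z$ near $p$:

- (tan) says that $\partial_i\bar\partial_ja=0$ for $i,j\ge2$, that is, $a$ has only pure terms. Since it has none, (tan) is equivalent to $a=0$.
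- If $a=0$, then $\bar\partial_\nu\rho-\bar\partial_\nu\tilde\rho=\tilde\rho\,\bar\nu_1b$. So (angle) is then equivalent to $b=0$.
- If $a=b=0$, then $\mathcal K(\nu,\nu)-\tilde{\mathcal K}(\nu,\nu)=|\nu_1|^2c$. So (trans) is then equivalent to $c=0$.

By (4), the quotients are isomorphic exactly when the three conditions hold on $Z$ near $p$.

Finally, if $u\in\mathcal I$, then $u$, $\bar\partial u$ and $\partial\bar\partial u$ vanish at the points of $Z$ near $p$. Their coefficients in the standard coordinates of $\mathbb C^m$ are real-analytic on the connected manifold $Z_0$, so they vanish throughout $Z_0$. Hence the three conditions hold on all of $Z_0$. This proves the Theorem. ∎

The last paragraph shows that isomorphism forces all components of the two curvatures to agree, including the mixed ones. So the Theorem also holds if mixed components are counted as part of (tan) or (trans). By continuity, the curvatures agree at every point of $Z$ where both are defined.

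## 4. Every order of vanishing

The same argument gives the main theorem of [8], without its hypothesis on the quotient. Keep the coordinates of Section 3 and put
$$\mathcal D=\{\partial_1,\partial_1^2,\dots,\partial_1^{k-1}\}\cup\{\partial_2,\dots,\partial_m\}.$$

**Corollary.** *Assume (E), and let $k\geq1$. Then $\mathcal Q\cong\tilde{\mathcal Q}$ if and only if*
$$D\,\overline{D'}\log(\rho/\tilde\rho)=0\quad\text{on $Z$ near $p$, for all }D,D'\in\mathcal D.$$
*Here the kernels need not be normalised.*

*Proof.* Normalisation changes $u$ near $p$ by $g+\bar g$ with $g$ holomorphic, and each $D\overline{D'}$ kills such a function. So we may assume (1).

Applying $D\in\mathcal D$ and setting $z_1=0$ kills some monomials $z^\alpha$ and sends the others to nonzero multiples of distinct monomials. The monomial $z^\alpha$ survives for some $D$ exactly when $\alpha\in S\setminus\{0\}$. The stated condition therefore says that the coefficient of $z^\alpha\bar z^\beta$ in $u$ vanishes for all $\alpha,\beta\in S\setminus\{0\}$. Since $u$ has no pure terms, this means $u\in\mathcal I$. Apply (4). ∎

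For $k=2$ the condition says that the full curvature forms agree along $Z$, which is Theorem 2 of [8].

## 5. The remaining hypotheses cannot be dropped

These examples are not needed for the proof. In both, $\Omega=\mathbb D^2$, $p=0$, $k=2$ and $\nu=(1,0)$.

**Hypothesis (E).** Let $Z=\{z_1=0\}$. Choose a nonzero holomorphic function $\theta$ on $\mathbb D$ with $\theta(0)=0$ whose zeros violate the Blaschke condition. Then $g+\theta h=0$ with $g,h\in H^2(\mathbb D)$ forces $g=h=0$.

For $t>0$, consider the module of functions $g+t\theta(z_2)h$ with $g,h\in H^2(\mathbb D^2)$ and squared norm $\|g\|^2+\|h\|^2$. Comparing coefficients of powers of $z_1$ shows that this representation is unique, and that the function is divisible by $z_1^2$ exactly when $g$ and $h$ are. So the quotients are isomorphic for all $t$. The kernels are normalised, with
$$\rho_t(z)=\frac{1+t^2|\theta(z_2)|^2}{(1-|z_1|^2)(1-|z_2|^2)}.$$
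Two different values of $t$ give $a\ne0$ in Step 2, so (tan) fails.

**Connectedness.** Let $Z=\{0,\tfrac12\}\times\mathbb D$. Take
$$K(z,w)=\frac{F(z_1\bar w_1)}{1-z_2\bar w_2},\qquad \tilde K(z,w)=\frac{\tilde F(z_1\bar w_1)}{1-z_2\bar w_2},$$
where $\tilde F(x)=(1-x)^{-1}$ and $F=\tilde F+q$. Here $q$ is the polynomial of degree at most four with
$$q(0)=q'(0)=q'(\tfrac14)=0,\qquad q(\tfrac14)=\varepsilon,$$
and with $q''(\tfrac14)$ chosen so that $(xF'/F)'=(x\tilde F'/\tilde F)'$ at $x=\tfrac14$.

As $\varepsilon\to0$ we have $q\to0$. So for small $\varepsilon\neq0$ both modules are $H^2(\mathbb D^2)$ with equivalent norms, and both satisfy (E). By construction, all three conditions hold on $Z$. However, the joint eigenlines at $(0,0)$ and $(\tfrac12,0)$ lie in $\mathcal Q$, and the squared cosine of the angle between them is $1/F(\tfrac14)$. For $\tilde{\mathcal Q}$ it is $1/\tilde F(\tfrac14)$, so the quotients are not isomorphic.
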